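\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[left=30mm,right=30mm,top=20mm,bottom=20mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{thm:intro}{Theorem \ref{thm:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\supp}{\operatorname{supp}}

\title{Large sets are sumsets beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Green asked for the largest $f(n)$ such that every subset of $\Z_n$ with at least $n-f(n)$ elements has the form $A+A$. The best lower bound so far, due to Alon (2007), has order $\sqrt{n/\log n}$. We prove that $f(n)=\Omega(\sqrt{n\log n})$, which shows in particular that the answer is not $O(\sqrt n)$. The same bound holds in every abelian group $G$ of order $n$ with $|2G|\ge n^{1/2+\delta}$, and here the exponent $1/2$ cannot be lowered. Our sets $A$ have size $O(\sqrt{n\log n})$, and for summands of this size the bound is optimal up to a constant factor. It is optimal without any restriction on $A$ if some Cayley sum graph of degree about $\sqrt{n\log n}$ has independence number of the same order as a random graph of that degree. The proof uses a weighted random greedy process, in which each target sum is followed for a length of time that depends on its number of representations by the missing elements.
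\end{abstract}

\section{Introduction}

A subset of a finite abelian group $G$ is a \emph{sumset} if it equals $A+A=\{a+a': a,a'\in A\}$ for some $A\subseteq G$. Green \cite{Green,CrootLev} observed that a set which misses only a few elements of the group is always a sumset, and he asked how many elements may be missed. For a group $G$ of order $n$, let $f(G)$ be the largest integer such that every subset of $G$ of size at least $n-f(G)$ is a sumset, and write $f(n)=f(\Z_n)$.

For primes $p$, Green showed that $f(p)=\Omega(\log p)$, and Gowers and Green showed that $f(p)=\tilde O(p^{2/3})$, see \cite{Alon07}. In 2007 Alon improved both estimates. His lower bound is the following.

\begin{theorem}[\cite{Alon07}]\label{thm:alon}
There is a constant $c>0$ such that $f(p)\ge c\sqrt{p/\log p}$ for all large primes $p$.
\end{theorem}

Later progress concerns the upper bound. Alon and Pham \cite{AlonPham} proved that $f(G)=\tilde O(n^{3/5})$ by bounding the independence number of sparse random Cayley sum graphs. The analogue for these graphs of a conjecture of Alon \cite{Alon13} would give $f(G)=\tilde O(\sqrt n)$. Chae and Lee \cite{ChaeLee} extended both the upper and the lower bound to $k$-fold sumsets. To our knowledge, the order of magnitude in Theorem~\ref{thm:alon} has not been improved.

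Let us explain where that order comes from. Let $F$ be the set of missing elements. Alon chooses a random set of density about $\sqrt{\log n/n}$, which is what a random set needs in order to cover $G$ by its sums. He then deletes the points that take part in a sum belonging to $F$. This works while each point takes part in $O(1)$ such sums on average, that is, while $|F|=O(\sqrt{n/\log n})$. A more economical covering would not take the deletion method past $|F|=O(\sqrt n)$, because $A$ must have at least about $\sqrt n$ elements in any case.

In this paper we pass both of these limits. We write $2G=\{2g:g\in G\}$.

\begin{thm:intro}
Fix $0<\delta\le 1/2$. Let $G$ be an abelian group of sufficiently large order $n$ with $|2G|\ge n^{1/2+\delta}$. For every $F\subseteq G$ with $|F|\le 10^{-4}\delta\sqrt{n\log n}$ there is a set $A\subseteq G$ such that
\[
A+A=G\setminus F\qquad\text{and}\qquad |A|\le 11\sqrt{n\log n}.
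\]
\end{thm:intro}

The hypothesis holds for all large cyclic groups and for all groups of odd order. Hence
\[
f(n)=\Omega\bigl(\sqrt{n\log n}\bigr),
\]
which improves Theorem~\ref{thm:alon} by a factor $\log n$. In Section~\ref{sec:tight} we show that the hypothesis on $2G$ is nearly best possible, and that $\sqrt{n\log n}$ is the exact order of the threshold for summands of size $O(\sqrt{n\log n})$. We do not prove a matching upper bound for arbitrary summands, so the order of $f(n)$ itself is not determined here. Such a bound would follow from the existence of a Cayley sum graph whose independence number is comparable to that of a random graph, see Proposition~\ref{prop:count}.

The set $A$ is an independent set in the Cayley sum graph generated by $F$. This graph has few triangles, so the work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and of Shearer \cite{Shearer} suggests that it has independent sets of the size we need. We build $A$ by a greedy process in which the vertices carry weights that are martingales. This reweighting, and the idea of controlling it through products of weights along edges, go back to Johansson \cite{Johansson}, see also \cite{MolloyReed}. A sequential version was used by Martinsson and Steiner \cite{MS}.

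The new difficulty is that $A$ must contain a \emph{pair} $\{a,x-a\}$ for every $x\notin F$, and the two members of a pair can be strongly correlated. For instance, let $H$ be a subgroup, $x\in H$ and $F=H\setminus\{x\}$. If $a$ and $x-a$ both lie in $A$, then $A$ has no other element in their cosets of $H$. The strength of the correlation is measured by the number of solutions of $f_1+f_2-f_3=x$ in $F$. We use this number to assign to $x$ a level $j\ge1$, and we follow the pairs with sum $x$ only for $j$ units of time. There are at most $e^{O(j)}\sqrt{n\log n}$ elements at each level $j$ below the top one, and each of them stays uncovered with probability at most $e^{-Rj}$ for a large constant $R$. The few elements that remain are covered one at a time in a second phase.

\subsubsection*{Notation}
All logarithms are natural. Asymptotic notation refers to $n\to\infty$ with $\delta$ fixed, and it is uniform in $G$ and $F$. The symbols $\tilde O$ and $\tilde\Theta$ hide powers of $\log n$. For a function $w$ on $G$ and $C\subseteq G$ we write $w(C)=\sum_{v\in C}w(v)$. We put $z_+=\max(z,0)$. When we analyse one step of a random process, $\E$ denotes expectation conditioned on all earlier steps.

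\section{A weighted greedy step}\label{sec:step}

Fix $F\subseteq G$ and a real number $t\ge|F|$. The \emph{Cayley sum graph} of $F$ has vertex set $G$, and the neighbourhood of $v$ is $N(v)=F-v$. Put
\[
\codeg(u,v)=|N(u)\cap N(v)|,\qquad r(x)=|\{(f_1,f_2,f_3)\in F^3: f_1+f_2-f_3=x\}|.
\]
Clearly $r(x)\le t^2$ and $\sum_x r(x)\le t^3$. We also need the two relations
\begin{equation}\label{eq:paths}
\sum_{u\in N(a)}\codeg(u,b)=r(a+b)
\qquad\text{and}\qquad
\sum_{a\in G}\codeg(a,x-a)\le \frac{n}{|2G|}\,t^2 .
\end{equation}
For the first, note that $f_1-a$ and $f_2-b$ are adjacent exactly when $f_1+f_2-(a+b)\in F$. For the second, note that $f_1-a=f_2-(x-a)$ means $2a=x+f_1-f_2$, which has at most $n/|2G|$ solutions $a$. In particular, $r(2v)=\sum_{u\in N(v)}\codeg(u,v)$ counts the closed walks of length three at $v$.

A \emph{state} consists of a set $A\subseteq G$ with $(A+A)\cap F=\emptyset$ and a weight function $w:G\to[0,\infty)$ such that every $v\in\supp w$ satisfies $2v\notin F$ and $(v+A)\cap F=\emptyset$.

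Let $\nu$ be a measure on $\supp w$ of total mass at most $1$. Put $p(v)=\nu(N(v))$, and assume that $p(v)\le 1/6$ on $\supp w$. A \emph{step with measure $\nu$} picks a vertex $y$ with probability $\nu(y)$, and picks nothing with the remaining probability. It adds $y$ to $A$ and replaces $w$ by
\[
w'(v)=\begin{cases}
0 & \text{if $w(v)=0$ or $v$ is a neighbour of the picked vertex},\\[2pt]
w(v)/(1-p(v)) & \text{otherwise}.
\end{cases}
\]
The result is again a state. The same vertex may be picked in several steps. To \emph{prune} a set of vertices is to set their weights to zero, and this also turns a state into a state.

\begin{lemma}\label{lem:moments}
Let $v_1,\dots,v_k\in\supp w$, not necessarily distinct, where $k\le3$. Then $\E w'(v_1)=w(v_1)$, and
\[
1-9\max_i p(v_i)^2\;\le\;\frac{\E\prod_i w'(v_i)}{\prod_i w(v_i)}\;\le\;1+2\sum_{i<j}\nu\bigl(N(v_i)\cap N(v_j)\bigr).
\]
\end{lemma}

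\begin{proof}
Write $p_i=p(v_i)$ and $\sigma=\sum_i p_i\le1/2$. The ratio equals
\[
\frac{1-\nu(\bigcup_i N(v_i))}{\prod_i(1-p_i)},
\]
which is $1$ when $k=1$. The numerator is at least $1-\sigma$, and $\prod_i(1-p_i)^{-1}\ge1+\sigma$. This gives the lower bound. By inclusion--exclusion the numerator is at most $1-\sigma+\sum_{i<j}\nu(N(v_i)\cap N(v_j))$. The denominator is at least $1-\sigma\ge1/2$, which gives the upper bound.
\end{proof}

The quantities we follow are polynomials $Z(w)=\sum_T c_T\prod_{v\in T}w(v)$, where $T$ ranges over tuples of at most three vertices and the coefficients are known before the step. The \emph{sensitivity} of $Z$ at $w$ is
\[
\operatorname{sens}(Z)=\max_{y\in G}\ \sum_{T:\,T\text{ meets }N(y)}|c_T|\prod_{v\in T}w(v).
\]
Since $(5/6)^{-3}<2$, the value $Z(w')$ always lies within $2\operatorname{sens}(Z)$ of the value it takes when nothing is picked. Therefore
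\begin{equation}\label{eq:sens}
|Z(w')-\E Z(w')|\le 4\operatorname{sens}(Z).
\end{equation}
We combine this with the following form of Azuma's inequality.

\begin{lemma}\label{lem:azuma}
Fix $\varepsilon>0$ and consider a random process with $k=\tilde O(\sqrt n)$ steps. Let $\xi_i$ be determined by the first $i$ steps, and let $\mathcal H_i$ be an event determined by the first $i-1$ steps on which $|\xi_i-\E\xi_i|\le B$. Then, with probability $1-n^{-\omega(1)}$,
\[
\Bigl|\sum_{i\le j}(\xi_i-\E\xi_i)\Bigr|\le Bn^{1/4+\varepsilon}
\]
for every $j\le k$ such that $\mathcal H_1,\dots,\mathcal H_j$ all hold.
\end{lemma}

\begin{proof}
The variables $\mathbf 1_{\mathcal H_i}(\xi_i-\E\xi_i)$ are martingale differences bounded by $B$. By Azuma's inequality \cite[Chapter~7]{AlonSpencer}, each of their $k$ partial sums exceeds the stated bound with probability at most $2\exp(-n^{1/2+2\varepsilon}/(2k))$.
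\end{proof}

\section{Sets missing $\sqrt{n\log n}$ elements are sumsets}\label{sec:main}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
Fix $0<\delta\le 1/2$. Let $G$ be an abelian group of sufficiently large order $n$ with $|2G|\ge n^{1/2+\delta}$. For every $F\subseteq G$ with $|F|\le 10^{-4}\delta\sqrt{n\log n}$ there is a set $A\subseteq G$ such that $A+A=G\setminus F$ and $|A|\le 11\sqrt{n\log n}$.
\end{theorem}

Section~\ref{sec:first} describes the first phase of the construction, lists five bad events, and derives the theorem from the lemmas that come after it. The bad events are shown to be unlikely in Section~\ref{sec:events}. The second phase is carried out in Section~\ref{sec:second}.

\subsection{The first phase and the proof of the theorem}\label{sec:first}

We use the parameters
\begin{gather*}
\varepsilon=\frac{\delta}{100},\qquad t=\frac{\varepsilon}{100}\sqrt{n\log n},\qquad m=\Bigl\lfloor\frac{n}{20t}\Bigr\rfloor,\qquad J=\lfloor\varepsilon\log n\rfloor,\\
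\ell=2Jm,\qquad W=n^{\varepsilon},\qquad \kappa=n^{4\varepsilon}.
\end{gather*}
Thus $|F|\le t$ and $\varepsilon\le1/200$, and each of $t$, $m$ and $\ell$ is $\tilde\Theta(\sqrt n)$.

The \emph{level} $j(x)$ of $x\in G$ is the largest $j\in\{1,\dots,J\}$ such that
\[
r(x)\le e^{-2(j-1)}t^2 .
\]
It exists because $r(x)\le t^2$. An element of level $j<J$ has $r(x)>e^{-2j}t^2$. Since $\sum_x r(x)\le t^3$, we get
\begin{equation}\label{eq:levels}
|\{x:j(x)=j\}|\le te^{2j}\quad\text{for } j<J .
\end{equation}
For the same reason, the set $S=\{x:j(x)<J\}$ has size at most $te^{2J}\le tn^{2\varepsilon}$.

We only use vertices that carry no loop and lie in few triangles. Let
\[
V=\{v\in G:\ 2v\notin F\text{ and } r(2v)\le n^{1-\delta/2}\}.
\]
The doubling map is at most $n^{1/2-\delta}$-to-one, so
\begin{equation}\label{eq:V}
|G\setminus V|\le n^{1/2-\delta}\bigl(t+t^3n^{\delta/2-1}\bigr)=o(n).
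\end{equation}

The first phase starts from $A_0=\emptyset$ and $w_0=\mathbf 1_V$. For $i=1,\dots,\ell$ we do the following.
\begin{enumerate}
\item Perform a step with the measure $\nu_i=w_{i-1}/\max\{2n,w_{i-1}(G)\}$. Call the new state $(A_i,w')$.
\item Prune all vertices $v$ with $w'(N(v))>8t$. Call the resulting weight function $w_i$.
\end{enumerate}
Every $v\in\supp w_i$ satisfies $w_i(N(v))\le8t$. Hence in every step we have $p(v)\le 4t/n\le1/(5m)$ on the support. It follows that, for all $v$ and all $i\le\ell$,
\begin{equation}\label{eq:cap}
w_i(v)\le e^{i/(4m)}\le n^{\varepsilon/2}\le W
\qquad\text{and}\qquad
\nu_i(v)\le\frac{w_{i-1}(v)}{2n}.
\end{equation}

To account for the weight lost by pruning, we define
\begin{align*}
\varphi_w(v)&=w(v)\Bigl(1-\frac{w(N(v))}{8t}\Bigr)_+,\\
\psi_w(a,b)&=w(a)w(b)\Bigl(1-\frac{w(N(a))+w(N(b))}{8t}\Bigr)_+ .
\end{align*}
The pruning above never decreases these quantities. Indeed, they already vanish at the pruned vertices, and elsewhere pruning can only increase the brackets. We abbreviate $\varphi_{w_i}$ to $\varphi_i$, and we put $\Psi_i(x)=\sum_{a\in G}\psi_{w_i}(a,x-a)$.

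The vertices picked in the first $m$ steps will be used again in the second phase. For $x,x'\in G$ let $B_x=x-A_m$, and let
\[
Q_{x,x'}(w)=\sum_{b\in B_x}\ \sum_{u\in B_{x'}\cap N(b)}w(b)w(u),
\qquad
T_{x,x'}=\sum_{b\in B_x\cap V}\ \sum_{u\in B_{x'}\cap N(b)}\codeg(b,u).
\]
The bad events are the following.
\begin{description}
\item[$(E_1)$] For some $i\le \ell$ we have $w_i(G)>2n$.
\item[$(E_2)$] For some $h\in G$, one of the sets $h-F$ and $S-h$ contains more than $\kappa$ elements of $A_\ell$.
\item[$(E_3)$] For some $x\notin F$ and $i\le j(x)m$ we have $\Psi_i(x)<n/2$.
\item[$(E_4)$] For some $x\notin F$, $k\in\{m,j(x)m\}$ and $k\le i\le\ell$ we have $\varphi_i(x-A_k)<k/5$.
\item[$(E_5)$] For some $x,x'\in G$ we have $Q_{x,x'}(w_\ell)>2m+n^{4\varepsilon}T_{x,x'}/t$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal G$ be the event that none of $E_1,\dots,E_5$ occurs. By Lemmas~\ref{lem:E12}--\ref{lem:E5} below, $\PP(\mathcal G)=1-o(1)$. Let $U$ be the set of elements of $G\setminus F$ that do not lie in $A_\ell+A_\ell$.

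Fix $x\notin F$, put $k=j(x)m$, and consider a step $i$ with $Jm<i\le2Jm$. Suppose that $w_{i-1}(G)\le2n$ and $\varphi_{i-1}(x-A_k)\ge k/5$. These two conditions are determined before step $i$, and they hold on $\mathcal G$. Under them, the step picks a vertex of $x-A_k$ with probability at least $k/(10n)$, and any such vertex puts $x$ into $A_\ell+A_\ell$. Since $Jm^2/(10n)=(5/2+o(1))/\varepsilon$, we obtain
\[
\PP(\mathcal G\text{ holds and }x\in U)\le\Bigl(1-\frac{j(x)m}{10n}\Bigr)^{Jm}\le e^{-2j(x)/\varepsilon}.
\]
The sum of these probabilities over $x\notin S$ is at most $ne^{-2J/\varepsilon}=o(1)$. By \eqref{eq:levels}, their sum over $x\in S$ is at most
\[
t\sum_{j\ge1}e^{(2-2/\varepsilon)j}\le t/4 .
\]
By Markov's inequality there is therefore an outcome of the first phase in which $\mathcal G$ holds, $U\subseteq S$ and $|U|\le t$.

For this outcome, Lemma~\ref{lem:finish} gives a set $A\supseteq A_\ell$ with $(A+A)\cap F=\emptyset$, $U\subseteq A+A$ and $|A|\le\ell+t$. Then $A+A=G\setminus F$. Finally, $\ell\le10\sqrt{n\log n}$ by the choice of the parameters, and the bound on $|A|$ follows.
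\end{proof}

\subsection{The bad events are unlikely}\label{sec:events}

When we discuss step $i$, we write $w=w_{i-1}$ and $\nu=\nu_i$, and $w'$ denotes the weights after the step but before pruning. Lemma~\ref{lem:azuma} is applied to polynomially many sequences in total, so a union bound over them is harmless.

\begin{lemma}\label{lem:E12}
We have $\PP(E_1\cup E_2)=o(1)$.
\end{lemma}

\begin{proof}
The polynomial $w(G)$ has sensitivity at most $tW$. Moreover, $\E w'(G)=w(G)$ and $w_i(G)\le w'(G)$. By \eqref{eq:sens} and Lemma~\ref{lem:azuma}, with probability $1-o(1)$ we have
\[
w_i(G)\le n+4tWn^{1/4+\varepsilon}\le 2n
\]
for all $i$.

Each of the $2n$ sets in $E_2$ has size at most $tn^{2\varepsilon}$. By \eqref{eq:cap}, each step picks a vertex of such a set with conditional probability at most $tn^{3\varepsilon-1}$. Since $\ell t\le Jn$, the probability that this happens in at least $\kappa$ steps is at most
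\[
\binom{\ell}{\lceil\kappa\rceil}\bigl(tn^{3\varepsilon-1}\bigr)^{\lceil\kappa\rceil}\le\bigl(eJn^{-\varepsilon}\bigr)^{\kappa}=n^{-\omega(1)}.\qedhere
\]
\end{proof}

We call a set $X\subseteq G$ \emph{spread} if $|X\cap(h-F)|\le\kappa$ for every $h\in G$. Equivalently,
\begin{equation}\label{eq:spread}
|(x-X)\cap N(y)|\le\kappa\qquad\text{for all }x,y\in G.
\end{equation}
If $E_2$ fails, then every $A_i$ is spread. Whether $A_{i-1}$ is spread is determined before step $i$, so this event may be used as $\mathcal H_i$ in Lemma~\ref{lem:azuma}.

The next lemma is the reason for introducing levels.

\begin{lemma}\label{lem:E3}
We have $\PP(E_3)=o(1)$.
\end{lemma}

\begin{proof}
Fix $x\notin F$ and put $j=j(x)$. Throughout the proof, $b$ stands for $x-a$. Since $w_0(N(v))\le t$ for every $v$, it follows from \eqref{eq:V} that $\Psi_0(x)\ge(3/4-o(1))n$.

Consider a step $i\le jm$. Let $P=\{a:\psi_w(a,b)>0\}$, and define the polynomial
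\[
Z(z)=\sum_{a\in P}z(a)z(b)\Bigl(1-\frac{z(N(a))+z(N(b))}{8t}\Bigr).
\]
Then $Z(w)=\Psi_{i-1}(x)$ and $Z(w')\le\Psi_i(x)$.

We estimate $\E Z(w')$ by Lemma~\ref{lem:moments}. The quadratic terms have positive coefficients, and their sum decreases in expectation by at most $9(4t/n)^2nW^2=\tilde O(n^{2\varepsilon})$. The cubic terms correspond to triples $(a,b,u)$ with $u\in N(a)$ or $u\in N(b)$. By \eqref{eq:cap} we have $w\le e^{j/4}$ and $\nu\le e^{j/4}/(2n)$. So the absolute value of the term of $(a,b,u)$ increases in expectation by at most
\[
\frac{e^{j}}{8tn}\bigl(\codeg(a,b)+\codeg(a,u)+\codeg(b,u)\bigr).
\]
We sum this using \eqref{eq:paths}, the fact that $a,b\in V$ for $a\in P$, and the bound $e^j\le n^\varepsilon$. The total is at most
\[
\frac{e^j}{8tn}\sum_{a\in P}\bigl(2t\codeg(a,b)+r(2a)+r(2b)+2r(x)\bigr)
\le\frac{e^jr(x)}{4t}+\tilde O\bigl(n^{1/2+\varepsilon-\delta/2}\bigr).
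\]
By the definition of the level, the sum of $Z(w)-\E Z(w')$ over any initial segment of the first $jm$ steps is at most
\[
\frac{jn}{20t}\cdot\frac{e^je^{2-2j}t^2}{4t}+o(n)=\frac{je^{2-j}}{80}\,n+o(n)\le\frac n{25}.
\]

For each $y$, at most $2t$ quadratic terms and at most $6t^2$ cubic terms involve a vertex of $N(y)$. Hence $\operatorname{sens}(Z)=O(tW^3)$. By \eqref{eq:sens} and Lemma~\ref{lem:azuma}, with probability $1-n^{-\omega(1)}$ we have
\[
\Psi_i(x)\ge\Bigl(\frac34-\frac1{25}-o(1)\Bigr)n-\tilde O\bigl(n^{3/4+4\varepsilon}\bigr)\ge\frac n2
\]
for all $i\le jm$.
\end{proof}

Once $a$ has been picked, only the single vertex $x-a$ has to be followed. The number $r(x)$ then plays no further role, and we can continue until the end of the phase.

\begin{lemma}\label{lem:E4}
We have $\PP(E_4\setminus(E_1\cup E_2\cup E_3))=o(1)$.
\end{lemma}

\begin{proof}
Fix $x\notin F$ and $k\in\{m,j(x)m\}$. Put $Y_i=\varphi_i(x-A_{\min(i,k)})$, so that $Y_0=0$. Consider step $i$. Let $C$ be the set of $b\in x-A_{\min(i-1,k)}$ with $\varphi_w(b)>0$, and let
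\[
Z(z)=\sum_{b\in C}z(b)\Bigl(1-\frac{z(N(b))}{8t}\Bigr).
\]
If $i\le k$ and the step picks a vertex $y\notin A_{i-1}$, put $\eta=\varphi_{w'}(x-y)$. Otherwise put $\eta=0$. Then
\[
Z(w)=Y_{i-1}\qquad\text{and}\qquad Z(w')+\eta\le Y_i .
\]
Since $C\subseteq V$ and $|C|\le\ell$, Lemma~\ref{lem:moments} and \eqref{eq:paths} give
\[
Z(w)-\E Z(w')\le\frac{W^3}{8tn}\sum_{b\in C}r(2b)=\tilde O\bigl(n^{3\varepsilon-\delta/2}\bigr).
\]
Summed over all $\ell$ steps, this bound is $o(m)$.

Now let $i\le k$, and suppose that $y$ is picked. The vertex $b=x-y$ is not a neighbour of $y$, because $x\notin F$. Hence $w'(b)\ge w(b)$. Also $w'(N(b))\le(1+1/m)w(N(b))$, and $w(N(b))\le 8t$ if $w(b)>0$. It follows that $\varphi_{w'}(b)\ge\varphi_w(b)-W/m$. Note further that $w(a)\varphi_w(x-a)\ge\psi_w(a,x-a)$ for every $a$. So if $w(G)\le2n$ and $\Psi_{i-1}(x)\ge n/2$, then
\[
\E\eta\ge\sum_{a\notin A_{i-1}}\frac{w(a)}{2n}\,\varphi_w(x-a)-\frac Wm
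\ge\frac{\Psi_{i-1}(x)-\ell W^2}{2n}-\frac Wm\ge\frac14-o(1).
\]

If $A_{i-1}$ is spread, then by \eqref{eq:spread} at most $\kappa$ linear terms and at most $2\kappa t$ quadratic terms of $Z$ involve a vertex of any given $N(y)$. Thus $\operatorname{sens}(Z)=O(\kappa W^2)$. Also $0\le\eta\le2W$. We apply Lemma~\ref{lem:azuma} to the variables $Z(w')+\eta$. Outside $E_1\cup E_2\cup E_3$ and an event of probability $n^{-\omega(1)}$, we obtain
\[
Y_i\ge\Bigl(\frac14-o(1)\Bigr)k-o(m)-O\bigl(n^{1/4+7\varepsilon}\bigr)\ge\frac k5
\]
for all $k\le i\le\ell$.
\end{proof}

\begin{lemma}\label{lem:E5}
We have $\PP(E_5\setminus E_2)=o(1)$.
\end{lemma}

\begin{proof}
Fix $x,x'$ and put $g=x+x'$. The terms of $Q_{x,x'}$ correspond to the ordered pairs $(a,a')\in A_m^2$ with $a+a'\in g-F$. We first count these pairs.

For $i\le m$, let $\xi_i=|A_{i-1}\cap(g-y-F)|$ if step $i$ picks $y$, and let $\xi_i=0$ if it picks nothing. If $A_{i-1}$ is spread, then $\xi_i\le\kappa$. By \eqref{eq:cap} we have $\E\xi_i\le mte^{1/4}/(2n)<1/30$. There are at most $m$ pairs with $a=a'$, and at most $2\sum_i\xi_i$ pairs with $a\ne a'$. By Lemma~\ref{lem:azuma}, outside $E_2$ and an event of probability $n^{-\omega(1)}$, there are at most $(16/15+o(1))m$ pairs in total. Since $w_m\le e^{1/4}$, this gives $Q_{x,x'}(w_m)\le1.8m$.

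After step $m$ the polynomial $Q_{x,x'}$ is fixed, and pruning can only decrease its value. By Lemma~\ref{lem:moments}, each later step increases it in expectation by at most $W^3T_{x,x'}/n$. Over all steps this amounts to at most $\ell W^3T_{x,x'}/n\le n^{4\varepsilon}T_{x,x'}/t$. If $A_m$ is spread, then \eqref{eq:spread} gives $\operatorname{sens}(Q_{x,x'})\le2\kappa^2W^2$. The deviation in Lemma~\ref{lem:azuma} is therefore $O(n^{1/4+11\varepsilon})=o(m)$, and the claim follows.
\end{proof}

\subsection{Covering the remaining elements}\label{sec:second}

It remains to cover a set $U$ of at most $t$ elements. For each $x\in U$ we pick one vertex of $B_x=x-A_m$. A candidate has up to about $t^2/n=\Theta(\log n)$ expected conflicts with the other picks, so the reweighting is needed here too.

\begin{lemma}\label{lem:finish}
Fix an outcome of the first phase in which none of $E_2$, $E_4$ and $E_5$ occurs. Let $U\subseteq S\setminus F$ with $|U|\le t$. Then there is a set $A\supseteq A_\ell$ with $(A+A)\cap F=\emptyset$, $U\subseteq A+A$ and $|A|\le\ell+t$.
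\end{lemma}

\begin{proof}
Write $w^*=w_\ell$, $U=\{x_1,\dots,x_q\}$ and $B_h=B_{x_h}$. We first record what the hypotheses give. Since $E_2$ fails,
\begin{equation}\label{eq:lists}
|B_h\cap N(y)|\le\kappa
\qquad\text{and}\qquad
|\{h: y\in B_h\}|\le|A_m\cap(S-y)|\le\kappa
\end{equation}
for all $h$ and $y$. Fix $x\in U$. Since $E_4$ fails, $w^*(B_x)\ge m/5$. By \eqref{eq:lists} and \eqref{eq:paths},
\[
\sum_{h} T_{x,x_h}\le\kappa\sum_{b\in B_x\cap V}r(2b)\le\kappa mn^{1-\delta/2}.
\]
Since $E_5$ fails, it follows that
\begin{equation}\label{eq:Qsum}
\sum_{h}Q_{x,x_h}(w^*)\le2mt+n^{8\varepsilon-\delta/2}\,\frac{mn}{t}\le3mt .
\end{equation}

Let $\Lambda=(\varepsilon/2)\log n$. All weight functions $w$ below satisfy $\supp w\subseteq\supp w^*$, and $w\ge w^*$ on $\supp w$. For $0\le h\le q$ and $b\in\supp w$, define
\begin{align*}
\theta_h(w,b)&=\log\frac{w(b)}{w^*(b)}+\frac{20}m\sum_{l>h}w(B_l\cap N(b)),\\
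\chi_h(w,b)&=w(b)\Bigl(1-\frac{\theta_h(w,b)}\Lambda\Bigr)_+ .
\end{align*}
Put $\chi_h(w,b)=0$ for $b\notin\supp w$. Then $0\le\chi_h(w,b)\le w(b)$. \emph{Pruning at time $h$} removes all $b$ with $\theta_h(w,b)\ge\Lambda$. This does not decrease any value $\chi_h(w,b)$. By \eqref{eq:cap}, all weights after pruning are at most $n^{\varepsilon/2}e^\Lambda=W$.

We start from the state $(A_\ell,w^*)$ and prune at time $0$. For $h=1,\dots,q$ we then do the following, where $w$ is the current weight function.
\begin{enumerate}
\item If $w(B_h)<m/10$, stop and declare failure.
\item Perform a step with the probability measure $\nu=w\mathbf 1_{B_h}/w(B_h)$.
\item Prune at time $h$.
\end{enumerate}
The step is allowed, because by \eqref{eq:lists}
\begin{equation}\label{eq:p2}
p(b)\le\frac{10}m\,w(B_h\cap N(b))\le\frac{10\kappa W}m=o(1).
\end{equation}
It picks a vertex of $x_h-A_m$, and thereby puts $x_h$ into the sumset. So it suffices to show that failure has probability less than $1$.

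Fix $x\in U$, and let $X_h=\sum_{b\in B_x}\chi_h(w,b)$, where $w$ is the weight function after pruning at time $h$. We have $t/m=(20+o(1))(\varepsilon/100)^2\log n$. Together with \eqref{eq:Qsum}, this gives
\[
X_0\ge w^*(B_x)-\frac{20}{m\Lambda}\sum_hQ_{x,x_h}(w^*)\ge\frac m5-\frac{60t}\Lambda\ge\frac m6 .
\]

Consider step $h$, with weights $w$ before it and $w'$ after it. For $b\in\supp w$, put
\[
\alpha_b=1-\frac1\Lambda\Bigl(\log\frac{w(b)}{w^*(b)}+\frac{20}m\,w(B_h\cap N(b))\Bigr).
\]
We have $0<\alpha_b\le1$, because $\theta_{h-1}(w,b)<\Lambda$. Define
\[
Z(z)=\sum_{b\in B_x\cap\supp w}z(b)\Bigl(\alpha_b-\frac{20}{m\Lambda}\sum_{l>h}z(B_l\cap N(b))\Bigr).
\]
Then $Z(w)=X_{h-1}$. If $w'(b)>0$, then \eqref{eq:p2} gives
\[
\log\frac{w'(b)}{w(b)}\le2p(b)\le\frac{20}m\,w(B_h\cap N(b)).
\]
Hence $Z(w')\le\sum_{b\in B_x}\chi_h(w',b)\le X_h$.

Since $\nu\le10W/m$, Lemma~\ref{lem:moments} gives
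\[
Z(w)-\E Z(w')\le\frac{400W^3}{m^2\Lambda}\sum_{b\in B_x\cap V}\ \sum_{l=1}^{q}\ \sum_{u\in B_l\cap N(b)}|B_h\cap N(b)\cap N(u)|.
\]
We now sum over $h$. By \eqref{eq:lists}, every vertex lies in at most $\kappa$ of the sets $B_1,\dots,B_q$. Using \eqref{eq:paths}, we see that the sum of the right-hand sides is at most
\[
\frac{400W^3\kappa^2}{m^2\Lambda}\sum_{b\in B_x\cap V}r(2b)=\tilde O\bigl(n^{1/2+11\varepsilon-\delta/2}\bigr)=o(m).
\]

Finally, by \eqref{eq:lists}, at most $\kappa$ linear terms and at most $2t\kappa^2$ quadratic terms of $Z$ involve a vertex of any given $N(y)$. Since $t/(m\Lambda)=O(1)$, we get $\operatorname{sens}(Z)=O(\kappa^2W^2)$. We apply Lemma~\ref{lem:azuma} and take a union bound over $x\in U$. With probability $1-o(1)$,
\[
X_h\ge\frac m6-o(m)-O\bigl(n^{1/4+11\varepsilon}\bigr)\ge\frac m{10}
\]
for every $x\in U$ and every time $h$ that the process reaches. As $w(B_x)\ge X_h$, the process then never fails.
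\end{proof}

\section{Tightness of the bound}\label{sec:tight}

We first consider the hypothesis on $2G$. Every non-empty sumset contains an element of $2G$. So if $2G\ne G$, then $G\setminus 2G$ is not a sumset, and
\[
f(G)<|2G|.
\]
The conclusion of Theorem~\ref{thm:main} is therefore false for large groups with $|2G|\le\sqrt n$.

\begin{remark}
In $G=\F_2^k$ it is natural to consider only sets $F$ with $0\notin F$. Even then one cannot go beyond $O(\sqrt n)$. Take $F=H\setminus\{0\}$, where $H$ is a subspace of dimension $\lceil k/2\rceil$. If $A+A$ misses $F$, then $A$ has at most one element in each coset of $H$. Hence $|A|\le\sqrt n$ and $|A+A|\le1+n/2$, so $A+A\neq G\setminus F$ for large $k$.
\end{remark}

We now turn to the size of $F$. Let $f(G,s)$ be the largest integer such that every subset of $G$ of size at least $n-f(G,s)$ equals $A+A$ for some $A$ with $|A|\le s$. We use this notation only when $G$ itself has such a representation. The following counting argument is the one behind the upper bounds in \cite{Alon07,AlonPham}.

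\begin{proposition}\label{prop:count}
Let $G$ be an abelian group of sufficiently large order $n$, and let $s$ be a positive integer with $4s\le n^{2/3}$.
\begin{enumerate}
\item[(i)] We have $f(G,s)<4s$.
\item[(ii)] Suppose that there is a set $T\subseteq G$ with $|T|\le s$ such that every $A$ with $(A+A)\cap T=\emptyset$ has $|A|\le s$. Then $f(G)<5s$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are at most $(n+1)^s$ sets $A$ of size at most $s$. Given any set $T$ of size at most $s$, the number of sets $T'\subseteq G\setminus T$ of size $4s$ is at least
\[
\binom{n-s}{4s}\ge\bigl(n^{1/3}/2\bigr)^{4s}>(n+1)^s .
\]
So for some $T'$ the set $G\setminus(T\cup T')$ is not the sumset of any set of size at most $s$. Taking $T=\emptyset$ gives (i). If $T$ is as in (ii), then larger sets $A$ are excluded as well.
\end{proof}

Together with Theorem~\ref{thm:main}, part (i) determines the order of the threshold for small summands.

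\begin{corollary}\label{cor:exact}
Fix $0<\delta\le1/2$ and $C\ge11$. For abelian groups $G$ of order $n$ with $|2G|\ge n^{1/2+\delta}$,
\[
f\bigl(G,C\sqrt{n\log n}\bigr)=\Theta\bigl(\sqrt{n\log n}\bigr).
\]
\end{corollary}

A random graph with $n$ vertices and average degree $s=\sqrt{n\log n}$ has independence number of order $(n/s)\log n=s$. By part (ii), if one Cayley sum graph on $G$ of degree $O(s)$ has independence number $O(s)$, then $f(G)=O(\sqrt{n\log n})$. Theorem~\ref{thm:main} would then be tight with no restriction on the summand.

\section{Concluding remarks}

We have shown that the answer to Green's question exceeds $\sqrt n$ by an unbounded factor, and that $\sqrt{n\log n}$ is the right order for summands of size $O(\sqrt{n\log n})$. We conjecture that $f(n)=\Theta(\sqrt{n\log n})$. By Proposition~\ref{prop:count}, any further improvement in the order of the lower bound would imply that \emph{every} Cayley sum graph of degree about $\sqrt{n\log n}$ on the group has independent sets much larger than those of a random graph. Proving the conjectured upper bound appears to require new information on sparse Cayley sum graphs.

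We made no attempt to optimize the constant in Theorem~\ref{thm:main}. It would also be interesting to understand the groups with $|2G|=n^{1/2+o(1)}$. There the Cayley sum graph can have many triangles at a typical vertex, and the obstruction $f(G)<|2G|$ competes with the bound proved here.

\end{document}
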